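\documentclass[a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Proj}{Proj}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Lagrangian subvarieties of Hyperk\"ahler eight-folds and ten-folds}
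\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
All curves on a $K3$ surface are Lagrangian. Does a projective Hyperk\"ahler (HK) manifold of dimension $2n>2$ always contain a Lagrangian subvariety, that is an $n$-dimensional subvariety on which the symplectic form vanishes? Voisin conjectured that it even contains one whose points are all rationally equivalent~\cite[Conj.~0.4]{voicoiso}, and O'Grady asked whether it is covered by Lagrangian subvarieties, see~\cite{voilef}. The main known sources of examples are the following:
\begin{enumerate}
\item[(1)] Lagrangian fibrations, see~\cite{lin}.
\item[(2)] Moduli spaces of sheaves on a $K3$ surface~\cite{syz}.
\item[(3)] Fixed loci of anti-symplectic involutions, for instance on double EPW-sextics~\cite{ferretti,fmos}.
\item[(4)] Moduli spaces attached to cubic and Gushel--Mukai four-folds~\cite{voistab,fglz}.
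\item[(5)] Uniruled divisors on HK four-folds~\cite{cmp}.
\end{enumerate}
The heart of the problem is the case of Picard number one, because the other cases follow by specialization. There Items~(1) and~(2) do not apply, Items~(3) and~(4) reach finitely many degrees for a given deformation type, and Item~(5) is confined to dimension $4$. This paper treats a positive proportion of all degrees for two deformation types, of dimensions $8$ and $10$.

Our starting point is the following example. Let $F$ be a very general cubic form in six variables. Laza, Sacc\`a and Voisin~\cite{lsv} compactified the family of intermediate Jacobians of the cubic three-folds $K_\ell:=\{F=\ell=0\}\subset\PP^5$, where $\ell$ is a linear form. The result is a HK manifold $Y_F$ of type $OG10$ with a Lagrangian fibration over the dual projective space $\Pi:=(\PP^5)^\vee$. The group $\NS(Y_F)$ is generated by the pull-back $\eta$ of the hyperplane class and by the theta divisor $\Theta$, which is relatively ample. Let $q$ be the Beauville--Bogomolov form and let $e\in\NS(Y_F)$ be dual to a line in the zero section. Then
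\begin{equation}\label{lattice}
q(\eta)=0,\qquad q(\eta,\Theta)=q(\eta,e)=1,\qquad q(e)=-4,
\end{equation}
see~\cite{sacca} and, for the last equality,~\cite{mo}.

\begin{rmk}
The zero section is Lagrangian, and it survives exactly on the deformations for which $e$ stays of type $(1,1)$. Since $q(e)<0$ the very general such deformation is not projective. We will see that a Lagrangian subvariety survives as well when $e$ is replaced by $e+3j\eta$, which has square $6j-4$.
\end{rmk}

\begin{thm}\label{thm:main}
Let $X$ be a projective HK manifold and $h\in\NS(X)$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $X$ is of type $OG10$ and $q(h)\equiv 2\pmod 3$.
\item[(b)] $X$ is of type $K3^{[4]}$ and $q(h)\not\equiv 0\pmod 3$.
\end{enumerate}
Then $X$ contains a Lagrangian subvariety. If $h$ is ample there is a non-zero effective cycle $Z$ on $X$, with Lagrangian components, such that $[Z]\cup\alpha=0$ for all $\alpha\in H^2(X;\QQ)$ orthogonal to $h$.
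\end{thm}

The theorem applies to one third of all degrees for $OG10$ and to two thirds of all degrees for $K3^{[4]}$. For both types it applies whenever the quadratic form on $\NS(X)/3\NS(X)$ has rank at least $2$.

Section~\ref{sec:general} contains three general facts on Lagrangian cycles and singular symplectic varieties. In Section~\ref{sec:fivefolds} we find $Y_F$, and all its small deformations, in the singular locus of the $42$-dimensional symplectic varieties of Liu, Liu and Xu~\cite{llx}. These varieties also have an isolated quotient singularity of order $3$, which is responsible for the congruence. In Section~\ref{sec:curves} we prove Case~(a): the Lagrangian consists of points of the ten-fold which are joined to the isolated singularity by a rational curve. In Section~\ref{sec:eight} we deduce Case~(b).

Some comments are in order. To our knowledge, in dimension greater than $4$ the existence of Lagrangian subvarieties had not been established for a set of degrees of positive density. The theorem falls short of the two conjectures quoted above. It says nothing in the remaining degrees, and it does not produce covering families. The points of the Lagrangians built in Section~\ref{sec:curves} are rationally equivalent in the $42$-fold. The generalized Bloch conjecture predicts that they are rationally equivalent in the ten-fold, but we do not prove it.

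The point of view is suggested by~\cite{ogplanes}. There pairwise incident planes come from $K3$ surfaces in the singular locus of a symplectic four-fold, and they are produced, following Ferretti, by deforming a special variety along a Hodge locus. The dimension count which deforms a rational curve along its Hodge locus goes back to Ran~\cite{ran}; it was used to construct uniruled divisors in~\cite{cmp} and, on singular varieties, in~\cite{lmp}. Curves made of a section and a chain in a nodal fiber are those of Bryan and Leung~\cite{bl}. What is new here is to make the curves join two singular strata of a larger variety.

\vskip 2mm
\noindent
{\bf Notation and conventions.}
The ground field is $\CC$. A {\it symplectic variety} is a normal variety with a symplectic form $\sigma$ on its smooth locus which extends holomorphically to a resolution. A compact K\"ahler one is {\it primitive} if $h^1(\cO)=0$ and $\sigma$ spans the reflexive $2$-forms. Lagrangian subvarieties may be singular.

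\section{Lagrangian cycles and singular loci}\label{sec:general}
Let $(X,h)$ be a polarized HK manifold of dimension $2n$. A non-zero effective $n$-cycle $Z$ on $X$ is {\it $h$-Lagrangian} if $[Z]\cup\alpha=0$ for all $\alpha\in h^\perp\subset H^2(X;\QQ)$. In that case $\int_Z\sigma\ov\sigma h^{n-2}=0$. The integrand is non-negative, so all components of $Z$ are Lagrangian. Moreover there is $\kappa>0$ such that
\begin{equation}\label{product}
\int_Z\alpha_1\cdots\alpha_n=\kappa\, q(h,\alpha_1)\cdots q(h,\alpha_n)\qquad\text{for all }\alpha_i\in H^2(X;\QQ).
\end{equation}
In Theorem~\ref{thm:main} we may add to $h$ a large multiple of three times an ample class, and then divide by an integer, necessarily prime to $3$. Neither operation changes $q(h)$ modulo $3$. Hence it suffices to produce an $h$-Lagrangian cycle when $h$ is ample and primitive.

\begin{clm}\label{clm:spread}
Let $\mathfrak M$ be a connected component of a moduli space of polarized HK manifolds. Suppose that the very general member of some non-empty Euclidean open subset of $\mathfrak M$ contains a Lagrangian subvariety. Then every $(X,h)\in\mathfrak M$ carries an $h$-Lagrangian cycle.
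\end{clm}
\begin{proof}
Choose a projective family $\cX\to S$ over an irreducible finite cover of $\mathfrak M$. The relative Chow variety has countably many irreducible components, all proper over $S$. Thus there is a point $s\in S$, outside the images of the non-dominant components, such that $X_s$ has Picard number one and contains a Lagrangian subvariety $L$. The kernel of cup product with $[L]$ is a rational sub-Hodge structure of $H^2(X_s)$ containing $\sigma$, so it contains $h^\perp$. This condition is topological. It therefore holds all along a component of the Chow variety through $L$, and that component surjects onto $S$.
\end{proof}

Let $V$ be a projective primitive symplectic variety. We will use the following results.
\begin{enumerate}
\item[(A)] Reflexive forms on klt varieties have functorial pull-backs, also under morphisms with image in the singular locus~\cite{kebekus}.
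\item[(B)] The normalization of an irreducible component of $\sing V$, with the pull-back of $\sigma$, is a symplectic variety~\cite{kaledin}.
\item[(C)] The universal locally trivial deformation $\cV\to\Delta$ of $V$ has a smooth base of dimension $b_2(V)-2$. The Hodge structures $H^2(V_s)$ are pure, and the period map is a local isomorphism onto the quadric defined by the Beauville--Bogomolov form. A fiber is projective if it has a rational $(1,1)$-class of positive square~\cite{bl2}.
\item[(D)] Birational projective $\QQ$-factorial terminal primitive symplectic varieties are locally trivial deformations of each other~\cite{bl2}. In particular they have the same $b_2$, and if one is smooth so is the other.
\end{enumerate}

\begin{clm}\label{clm:isotropic}
Let $p\in V$ and let $u\colon T\to V$ be a morphism from a smooth irreducible variety. If every point of $u(T)$ is joined to $p$ by a chain of rational curves then $u^*\sigma=0$.
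\end{clm}
\begin{proof}
After replacing $T$ by a smooth variety which dominates it, there are morphisms $u_1,\ldots,u_r\colon T\times\PP^1\to V$ such that $u_1(\cdot,0)=p$, $u_i(\cdot,\infty)=u_{i+1}(\cdot,0)$ and $u_r(\cdot,\infty)=u$. A regular $2$-form on $T\times\PP^1$ is pulled back from $T$, so its restrictions to $T\times\{0\}$ and $T\times\{\infty\}$ agree. The claim follows from~(A).
\end{proof}

An irreducible component $W$ of $\sing V$ deforms to a component $W_s$ of $\sing V_s$ for $s\in\Delta$. The normalizations $Y_s$ of the $W_s$ form a locally trivial family $\cY\to\Delta$. We write $Y:=Y_0$.

\begin{prp}\label{prp:leaf}
Suppose that $W$ is birational to a projective HK manifold $Y'$ of positive dimension, and that $b_2(Y')\le b_2(V)$. Then $Y$ is a HK manifold and $\cY\to\Delta$ is its universal deformation. The restriction $\rho\colon H^2(V;\QQ)\to H^2(Y;\QQ)$ is an isomorphism which multiplies the Beauville--Bogomolov form by a positive constant.
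\end{prp}
\begin{proof}
Both families are topologically trivial, so $\ker\rho$ is a sub-Hodge structure of $H^2(V_s)$ for every $s$. By~(B) its complexification does not contain $\sigma_0$, hence it does not contain $\sigma_s$ for small $s$. Thus $\ker\rho$ is orthogonal to all these $\sigma_s$, and it vanishes by~(C).

Let $\wt Y\to Y$ be a $\QQ$-factorial terminalization. By~(D) it is a HK manifold with $b_2(\wt Y)=b_2(Y')$. Since $Y$ has rational singularities, $H^2(Y;\QQ)$ injects into $H^2(\wt Y;\QQ)$. Hence
\[
b_2(V)\le b_2(Y)\le b_2(\wt Y)\le b_2(V).
\]
Therefore $\rho$ is an isomorphism and $\wt Y\to Y$ contracts no curve, so $Y=\wt Y$. The period map of $\cY$ is that of $\cV$ followed by $\rho$. Consequently $\rho$ identifies the two period quadrics and $\cY$ is universal. The two forms are proportional, and the constant is positive because both are positive on $\sigma+\ov\sigma$.
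\end{proof}

\section{Cubic five-folds containing a cubic four-fold}\label{sec:fivefolds}
The aim of this section is to exhibit $Y_F$ as the normalization of a component of a singular locus. Let $R$ be a complement to the span of the partial derivatives of $F$ in the space of quadratic forms on $\CC^6$; it has dimension $15$. Let $A$ be the set of non-zero triples $a=(Q,\ell,c)\in R\oplus(\CC^6)^\vee\oplus\CC$ and put
\begin{equation}
N_a:=\{F(x)+tQ(x)+t^2\ell(x)+ct^3=0\}\subset\PP^6 .
\end{equation}
Rescaling $t$ gives an action of $\CC^*$ on this family, with weights $1,2,3$ on $Q,\ell,c$. The quotient of $A$ is
\[
B:=\PP(1^{15},2^6,3).
\]
The stabilizers are trivial except over $\Pi=\{Q=c=0\}\cong\PP^5$, where they equal $\mu_2$, and over the point $o=\{Q=\ell=0\}$, where they equal $\mu_3$. If $N_a$ is smooth its intermediate Jacobian $JN_a$ is a principally polarized abelian variety of dimension $21=\dim B$.

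\begin{thm}[Liu--Liu--Xu~\cite{llx}]\label{thm:llx}
There are a projective $\QQ$-factorial terminal primitive symplectic variety $V$ of dimension $42$ with $b_2(V)\ge 24$ and a Lagrangian fibration $\pi\colon V\to B$ which, over a dense open subset of $B$, is the family of the $JN_a$.
\end{thm}

We need to know $V$ over a larger part of $B$. Let $A_i\subset A$ be the open set where $N_a$ has at most $i$ singular points, all of them nodes, and let $B_i\subset B$ be its image. For $[\ell]\in\Pi$ let
\begin{equation}
C_\ell:=\{[0,y\ell,c]\}\cong\PP(2,3)
\end{equation}
be the weighted line joining $o$ to $[\ell]$.

\begin{clm}\label{clm:discr}
The following hold:
\begin{enumerate}
\item[(1)] The complement of $A_1$ has codimension at least $2$. The discriminant is smooth in $A_1$ and has normal crossings in $A_2$.
\item[(2)] For general $\ell$ we have $C_\ell\subset B_1$ and $C_\ell\not\subset B_0$, while $o,[\ell]\in B_0$.
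\item[(3)] A general line of $\Pi$ lies in $B_2$.
\end{enumerate}
\end{clm}
\begin{proof}
Since $\{F=0\}$ is smooth, $N_a$ is smooth along $t=0$. Its singular points are therefore the critical points $x_i\in\CC^6$ of $F+Q+\ell$ with critical value $-c$. For fixed $Q$ the gradient of $F+Q$ is a finite map of degree $64$, so for general $\ell$ there are $64$ critical points, all non-degenerate. The derivative of the $i$-th critical value with respect to $\ell$ is evaluation at $x_i$. Hence the critical values are distinct for general $\ell$, and the branches of the discriminant given by two nodes are transverse. This proves~(1).

Now let $Q=c=0$. By Euler's formula a critical point $x$ with value $0$ satisfies $F(x)=\ell(x)=0$. Thus $[x]$ is a singular point of $K_\ell$, and each singular point of $K_\ell$ gives two critical points $\pm x$. They are non-degenerate if the Hessian of $F$ does not vanish at $[x]$, as is the case at a general point of $\{F=0\}$. This proves~(3) and shows that a general $[\ell]$ is in $B_0$. The five-fold $F+t^3=0$ is smooth, and the rest of~(2) is the first paragraph with $Q=0$.
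\end{proof}

The monodromy around the discriminant is a Picard--Lefschetz transformation with primitive vanishing cycle. Hence the family of the $JN_a$ extends to a semi-abelian scheme over $A_2$, see~\cite[Ch.~V]{fc}. Over $A_1$ this scheme is open in Mumford's compactification, which is smooth, and flat and projective over $A_1$, see~\cite{mumford} and~\cite[\S1]{lsv}. A singular fiber of the compactification is obtained from a $\PP^1$-bundle over an abelian variety by gluing two disjoint sections through a translation. We call {\it rulings} the images of the fibers of that bundle; they are the only rational curves in the singular fiber.

Both extensions are canonical, hence $\CC^*$-equivariant. Let $G\to B_2$ and $J\to B_1$ be their respective quotients. They have finite quotient singularities. Let $D$ be the $\QQ$-line bundle on $G$ and $J$ which gives the principal polarization on smooth fibers, is symmetric, and is trivial on the zero section. It is relatively ample on $G$ by~\cite[XI.1.13]{raynaud}. On $J$ it is relatively ample and has degree $1$ on rulings~\cite{mumford}.

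\begin{prp}\label{prp:model}
In Theorem~\ref{thm:llx} one may choose $V$ so that $G$ and $J$ are open subsets of $V$.
\end{prp}
\begin{proof}
Over $B_1\setminus(\Pi\cup\{o\})$ both $J$ and $V$ are terminal, projective, and have relatively trivial canonical class. So they are isomorphic in codimension one there. The complement of this set has codimension at least $2$ in $B$, and $\pi$ is equidimensional~\cite{schwald}. Hence $G$, $J$ and $V$ are isomorphic in codimension one, and the transform of $D$ on $V$ is $\pi$-big and $\pi$-movable. By~\cite{bchm} it becomes $\pi$-semiample after a sequence of flops over $B$. By~(D) these flops preserve the properties stated in Theorem~\ref{thm:llx}. We obtain a birational morphism
\[
V\longrightarrow V^+:=\Proj_B\bigoplus_m\pi_*\cO_V(mD).
\]
Relative ampleness of $D$ makes $G$ and $J$ open subsets of $V^+$. In particular the morphism is small. It is an isomorphism over $G$ and $J$ because they are $\QQ$-factorial.
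\end{proof}

From now on $V$ is as in Proposition~\ref{prp:model}, and $f:=\pi^*c_1(\cO_B(1))\in H^2(V;\QQ)$. For $[a]\in\Pi\cap B_0$ let $JN_a^+$ be the identity component of the fixed locus of $\mu_2$ on $JN_a$. Let $W\subset V$ be the closure of the union of the $JN_a^+$. It is the image of a component of the fixed locus of $\mu_2$, hence an irreducible component of $\sing V$.

\begin{prp}\label{prp:tenfold}
Proposition~\ref{prp:leaf} applies to $W$, and the normalization $Y$ of $W$ is isomorphic to $Y_F$. Moreover
\begin{equation}\label{restr}
\rho(f)=\eta/2,\qquad q(\eta,\rho(D))=2,\qquad q(e,\rho(D))=0.
\end{equation}
\end{prp}
\begin{proof}
Let $a=(0,\ell,0)$ with $K_\ell$ smooth, so that $N_a=\{F+t^2\ell=0\}$. Blow up the point $\{x=0\}$ of $N_a$ and divide by $t\mapsto-t$. The quotient is the blow-up of $\PP^5$ along $K_\ell$. Pull-back thus gives a monodromy-equivariant embedding of Hodge structures
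\[
\iota\colon H^3(K_\ell;\ZZ)(-1)\hookrightarrow H^+:=H^5(N_a;\ZZ)^{\mu_2}.
\]
It multiplies the intersection form by $2$ and its image contains $2H^+$. The vanishing cycles generate the unimodular lattice $H^3(K_\ell;\ZZ)$ and are conjugate, so $H^3(K_\ell;\ZZ/2)$ is irreducible under monodromy. Hence $H^+$ equals $\operatorname{im}\iota$ or $\frac12\operatorname{im}\iota$. The second is impossible because the form on $H^+$ is integral. Therefore $JN_a^+\cong JK_\ell$, and $D$ restricts to twice the principal polarization.

So $W$ is birational to $Y_F$ over $\Pi$. Since $b_2(Y_F)=24\le b_2(V)$, Proposition~\ref{prp:leaf} applies. The birational map $Y\dashrightarrow Y_F$ of HK manifolds takes an ample class to a combination of $\Theta$ and $\eta$ in which $\Theta$ has positive coefficient. Such a class is ample over $\Pi$, so the map is an isomorphism.

The first equality in~\eqref{restr} holds because the coordinates on $\Pi$ have weight $2$. The second follows from~\eqref{lattice} because $\rho(D)-2\Theta\in\QQ\eta$. By Item~(3) of Claim~\ref{clm:discr} a general line in the zero section of $Y_F$ maps to the zero section of $G$, where $D$ is trivial. This gives the third.
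\end{proof}

\section{Rational curves joining two singular strata}\label{sec:curves}
In this section we prove Case~(a) of Theorem~\ref{thm:main}. By Proposition~\ref{prp:tenfold} the base of $\cV\to\Delta$ has dimension $22$, and $\cY\to\Delta$ is the universal deformation of $Y_F$.

Fix a general $\ell$ and let $C\subset J$ be the zero section over $C_\ell$. It joins the origin $p$ of the fiber over $o$ to the origin $z\in W$ of the fiber over $[\ell]$. All its other points are smooth points of $V$. By Claim~\ref{clm:discr} we may choose a fiber $J_0$ over a point of $C_\ell\setminus B_0$; it lies in the smooth locus of $V$.

The rulings of $J_0$ that are connected to the origin by a chain of rulings form either an infinite chain or a cycle. Let $\Gamma=\bigcup_{i\in\ZZ}\Gamma_i$ be that chain, or the universal cover of that cycle, with the origin on $\Gamma_0$. Given $k\ge0$, attach $\Gamma_0\cup\dots\cup\Gamma_{k-1}$ to $C$ at the origin of $J_0$. We get a chain of smooth rational curves mapping to $V$. Its class $\beta$ satisfies
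\begin{equation}
f\cdot\beta=\deg\cO_{\PP(2,3)}(1)=\tfrac16,\qquad D\cdot\beta=k.
\end{equation}
Through $\rho$ and $q$ we regard $\beta$ as an element of $H^2(Y;\QQ)$. It is of type $(1,1)$, hence a combination of $e$ and $\eta$. By~\eqref{lattice} and~\eqref{restr} we get
\begin{equation}\label{class}
\beta=\tfrac13 e+\tfrac k2\eta .
\end{equation}
Let $\Delta_\beta\subset\Delta$ be the locus where $\beta$ stays of type $(1,1)$. It is smooth of dimension $21$.

Next we blow up near $p$ and $z$, so as to work on a manifold. Choose local product decompositions of $\cV$ over $\Delta$ at these two points.

The germ $(V,p)$ is $\CC^{42}/\mu_3$. The group has no invariant vector on the tangent space of the base, nor on the dual tangent space of the fiber. Since the action is symplectic, each non-trivial character has multiplicity $21$. Choose eigen-coordinates $u_1,\ldots,u_{21}$ and $w_1,\ldots,w_{21}$ for the two characters. We require that the $u_i$ include the coordinates of weight $2$ of $B$, that the $w_i$ include those of weight $1$, and that $u_1(\ell)\ne0$. Blow up with weight $\frac13$ on the $u_i$ and $\frac23$ on the $w_i$. One chart has coordinates $\tau,u'_2,\ldots,u'_{21},w'_1,\ldots,w'_{21}$, where
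\begin{equation}\label{chart}
u_1=\tau^{1/3},\qquad u_i=\tau^{1/3}u'_i,\qquad w_i=\tau^{2/3}w'_i .
\end{equation}
The volume form vanishes to order $21\cdot\frac13+21\cdot\frac23-1=20$ on the exceptional divisor $\{\tau=0\}$. The strict transform of $C$ lies in this chart, and $\tau$ is a local parameter on it.

The germ $(V,z)$ is $\CC^{10}\times(\CC^{32}/\pm1)$ and the first factor is $W$. The coordinates of odd weight of $B$ may be taken among the coordinates of $\CC^{32}$. Blow up $W$. The result is smooth, and the volume form vanishes to order $\frac{32}2-1=15$ on the exceptional divisor. The strict transform of $C$ meets it transversely, with local parameter $c^2$.

Multiply these two smooth local models by $\Delta$ and glue them to the smooth locus of $\cV$. We get a complex manifold $\cU\to\Delta$ of dimension $64$, with exceptional divisors $E_p$, $E_W$ and
\begin{equation}
K_{\cU}=20E_p+15E_W .
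\end{equation}
Our chain lifts to an unramified stable map $g$ of genus $0$ to $\cU$, which meets each of $E_p$, $E_W$ once and transversely. Let $\cH$ be the Kuranishi space of $g$. The usual lower bound by the Euler characteristic of the normal bundle gives
\begin{equation}\label{lower}
\dim\cH\ \ge\ -\deg g^*K_{\cU}+\dim\cU-3=-35+61=26 .
\end{equation}
Each map in $\cH$ has connected compact image, so it lands in a single fiber over some $s\in\Delta$. Its class is $\beta$, hence $s\in\Delta_\beta$. It still meets $E_p$ and $E_W$ once. Its image in $V_s$ thus joins the point $p_s$ which deforms $p$ to a point of $W_s$ near $z$. Taking the latter point defines a holomorphic map
\begin{equation}
\ev\colon\cH\longrightarrow\cY|_{\Delta_\beta}.
\end{equation}

\begin{lmm}\label{lmm:rigid}
The point $g$ is isolated in $\ev^{-1}(z)$.
\end{lmm}
\begin{proof}
Let $g'\in\ev^{-1}(z)$ be close to $g$; it maps to the fiber over $0\in\Delta$. Its domain is a partial smoothing of that of $g$. Let $C'$ be the component whose limit contains $C$. The other components have $f$-degree $0$, so they lie in fibers of $\pi$, and they miss $E_p$ and $E_W$. Hence $f\cdot C'=\frac16$ and $E_p\cdot C'=E_W\cdot C'=1$.

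Let $\xi$ be a coordinate of weight $1$ on $B$. The strict transform of $\{\xi=0\}$ has class $f-\frac23E_p-\frac12E_W$. Its degree on $C'$ is $-1$, so it contains $C'$. Let $\zeta$ be a non-zero linear combination of the coordinates of weight $2$ which vanishes at $\ell$. The strict transform of $\{\zeta=0\}$ has class $2f-\frac13E_p$, of degree $0$ on $C'$. It meets $C'$ over $z$, so it also contains $C'$. Therefore $C'$ maps onto $C_\ell$. It does so birationally because $f\cdot C'=\frac16$. In other words $C'$ is a section of $J$ over $C_\ell$.

The monodromy on $H^5$ around $o\in C_\ell$ is induced by a covering transformation of the triple cover $\{F+t^3=0\}\to\PP^5$, so it has no non-zero invariants. Thus the abelian fibration over $C_\ell$ has no constant part, and by the Lang--N\'eron theorem it has countably many sections.

Now let $g'$ vary in a disc in $\ev^{-1}(z)$ centered at $g$. By countability the section $C'$ does not move, so $C'=C$. The rest of the domain is a tree of rational curves in a fiber near $J_0$. Smooth fibers contain no rational curves, so this tree maps to $J_0$ and is attached at the origin. It lifts uniquely to $\Gamma$. By continuity the lift has degree one on $\Gamma_0,\ldots,\Gamma_{k-1}$ and degree zero on the other components. Since $g'$ is unramified it follows that $g'=g$.
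\end{proof}

\begin{prp}\label{prp:og}
Let $(X,h)$ be a primitively polarized HK manifold of type $OG10$ with $q(h)\equiv2\pmod3$. Then $X$ carries an $h$-Lagrangian cycle.
\end{prp}
\begin{proof}
The form $q$ is even, so $q(h)=6j-4$ with $j\ge1$. Take $k=2j$. By~\eqref{class} we have $3\beta=h_j:=e+3j\eta$. This class has square $6j-4$, and it is primitive because $q(h_j,\eta)=1$. By Proposition~\ref{prp:leaf} and~(C), both $V_s$ and $Y_s$ are projective for $s\in\Delta_\beta$.

For such $s$ let $L_s\subset Y_s$ be the set of points whose image in $V_s$ lies, together with $p_s$, on the image of a genus $0$ stable map of class $\beta$. It is Zariski closed. By Claim~\ref{clm:isotropic} the symplectic form of $Y_s$ vanishes on every component of $L_s$. Hence $\dim L_s\le5$, and a component of dimension $5$ is Lagrangian.

By Lemma~\ref{lmm:rigid} the map $\ev$ is finite near $g$. By~\eqref{lower} its image contains an irreducible analytic germ $\cZ\ni z$ of dimension at least $26$. The fibers of $\cZ\to\Delta_\beta$ are contained in the $L_s$, so they have dimension at most $5$. Since $\Delta_\beta$ is smooth of dimension $21$, we conclude that $\dim\cZ=26$ and that $\cZ\to\Delta_\beta$ is open with $5$-dimensional fibers. Thus $Y_s$ contains a Lagrangian subvariety for all $s\in\Delta_\beta$ near $0$.

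For very general $s\in\Delta_\beta$ the group $\NS(Y_s)$ is generated by $h_j$, which is therefore ample up to sign. So the hypothesis of Claim~\ref{clm:spread} holds for a component of the moduli space of primitively polarized manifolds of type $OG10$ and square $6j-4$. That moduli space is connected. Indeed the lattice has discriminant $3$, so a primitive class whose square is prime to $3$ has divisibility one. The monodromy group is the full orientation-preserving orthogonal group~\cite{onorati}. By Eichler's criterion it acts transitively on such classes of a given square, and the components correspond to the orbits~\cite[\S7]{markman}.
\end{proof}

\begin{rmk}
As a check on~\eqref{class}, note that $q(\beta)<0$ only for $k=0,1$. The corresponding primitive classes are $e$ and $2e+3\eta$. Both have square $-4$ and divisibility one, which are the invariants of a line in a Lagrangian $\PP^5$.
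\end{rmk}

\section{From ten-folds to eight-folds}\label{sec:eight}
We will realize manifolds of type $K3^{[4]}$ as singular loci of contractions of manifolds of type $OG10$. The ten-folds that occur have Picard number at least $2$, and the resulting freedom in the choice of polarization relaxes the congruence.

Let $S$ be a very general $K3$ surface of degree $2$. Let $\wt M$ be O'Grady's resolution of the moduli space of semistable rank $2$ sheaves on $S$ with $c_1=0$ and $c_2=4$. Let $\Sigma$ be its exceptional divisor and $E$ the strict transform of the divisor of non-locally-free sheaves. We recall from~\cite{ogten,rapagnetta} that there is an orthogonal decomposition
\begin{equation}
H^2(\wt M;\ZZ)=\mu(H^2(S;\ZZ))\oplus\langle\Sigma,E\rangle,\qquad q(\Sigma)=-6,\quad q(\Sigma,E)=3,\quad q(E)=-2,
\end{equation}
where Donaldson's map $\mu$ is an isometric embedding. The birational morphism from $\wt M$ to the Uhlenbeck compactification $M^U$ maps $E$ onto the stratum $S^{(4)}$, with general fiber $\PP^1$. The class $\mu(\alpha)$ comes from $M^U$, and on $S^{(4)}$ it restricts to the symmetrization of $\alpha$.

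Run the minimal model program for $(\wt M,\epsilon E)$ over $M^U$. After some flops we reach a HK manifold $M$ and a divisorial contraction $\varphi\colon M\to\ov M$ whose exceptional locus is (the transform of) $E$. Symplectic resolutions are semismall~\cite{kaledin}, so $W':=\varphi(E)=\sing\ov M$ has dimension $8$. It is therefore birational to $S^{(4)}$. By~\cite{bl1} we have $H^2(\ov M;\QQ)=E^\perp$, and the base $\Delta'$ of the universal locally trivial deformation of $\ov M$ is the Hodge locus of $E$ in the deformation space of $M$. The contraction deforms to $\varphi_s\colon M_s\to\ov M_s$ for $s\in\Delta'$. It contracts a divisor $E_s$ of class $E$ to $W'_s=\sing\ov M_s$.

Since $b_2(\ov M)=23=b_2(S^{[4]})$, Proposition~\ref{prp:leaf} applies. The normalizations $T_s$ of the $W'_s$ form the universal deformation of a HK manifold $T$ of type $K3^{[4]}$.

\begin{clm}\label{clm:isometry}
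Restriction identifies the lattice $E^\perp\subset H^2(M;\ZZ)$ isometrically with $H^2(T;\ZZ)$.
\end{clm}
\begin{proof}
The birational morphism $T\to S^{(4)}$ identifies $H^2(T;\ZZ)$ with $H^2(S;\ZZ)\oplus\ZZ\delta$, where $q(\delta)=-6$. Restriction takes $\mu(\alpha)$ to $\alpha$. Hence the constant in Proposition~\ref{prp:leaf} equals $1$. The orthogonal complement of $\mu(H^2(S;\ZZ))$ in $E^\perp$ is generated by $2\Sigma+3E$. This class has square $-6$, so it restricts to $\pm\delta$.
\end{proof}

Together with Proposition~\ref{prp:og}, the next statement proves Theorem~\ref{thm:main}.

\begin{prp}
Let $(X,h)$ be a primitively polarized HK manifold of type $K3^{[4]}$ with $q(h)\not\equiv0\pmod3$. Then $X$ carries an $h$-Lagrangian cycle.
\end{prp}
\begin{proof}
Every component of the moduli space of polarized HK manifolds is dense in the deformation space~\cite{av}. Hence a non-empty open subset of the component containing $(X,h)$ consists of manifolds $T_s$. By Claim~\ref{clm:spread} it suffices to find a Lagrangian subvariety in such a $T_s$ when $\NS(T_s)=\ZZ h$.

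By Claim~\ref{clm:isometry} we regard $h$ as a class on $M_s$, of the same square and orthogonal to $E$. By~(C) the varieties $M_s$ and $\ov M_s$ are projective. Since $\ov M_s$ has Picard number one, $h$ is the pull-back of an ample class. The classes $h$ and $E$ span $\NS(M_s)_\QQ$, so
\[
h':=ah-bE
\]
is ample for all positive integers $a,b$ with $a/b$ large. Its square is $a^2q(h)-2b^2$. Choose $(a,b)\equiv(1,0)$ modulo $3$ if $q(h)\equiv2$, and $(a,b)\equiv(1,1)$ if $q(h)\equiv1$. In both cases $q(h')\equiv2\pmod3$. By Proposition~\ref{prp:og}, applied to the primitive part of $h'$, there is an $h'$-Lagrangian cycle $Z$ on $M_s$. By~\eqref{product}
\begin{equation}
\int_Z E\cdot h^4=\kappa\, q(h',E)\,q(h',h)^4=2\kappa b\,(a\,q(h))^4>0 .
\end{equation}
So this integral is non-zero on some component $Z'$ of $Z$. The cycle $E\cdot Z'$ is supported on $E_s\cap Z'$ and $h$ comes from $\ov M_s$. Hence $\varphi_s(E_s\cap Z')\subset W'_s$ has a component of dimension at least $4$. The symplectic form vanishes on $Z'$ and therefore on all its subvarieties. By~(A) the form of $\ov M_s$ vanishes on that component, and the form of $T_s$ vanishes on its preimage under the finite surjection $T_s\to W'_s$. This preimage contains an isotropic subvariety of dimension at least $4$ of the eight-fold $T_s$, that is a Lagrangian subvariety.
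\end{proof}

\begin{thebibliography}{99}
\bibitem{av} S.~Anan'in, M.~Verbitsky, \emph{Any component of moduli of polarized hyperk\"ahler manifolds is dense in its deformation space}, J. Math. Pures Appl. 101 (2014).
\bibitem{bl1} B.~Bakker, C.~Lehn, \emph{A global Torelli theorem for singular symplectic varieties}, J. Eur. Math. Soc. 23 (2021).
\bibitem{bl2} B.~Bakker, C.~Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. 790 (2022).
\bibitem{bchm} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem{bl} J.~Bryan, N.~C.~Leung, \emph{The enumerative geometry of $K3$ surfaces and modular forms}, J. Amer. Math. Soc. 13 (2000).
\bibitem{cmp} F.~Charles, G.~Mongardi, G.~Pacienza, \emph{Families of rational curves on holomorphic symplectic varieties and applications to $0$-cycles}, Compos. Math. 160 (2024).
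\bibitem{fc} G.~Faltings, C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem{ferretti} A.~Ferretti, \emph{The Chow ring of double EPW sextics}, Algebra Number Theory 6 (2012).
\bibitem{fglz} S.~Feyzbakhsh, H.~Guo, Z.~Liu, S.~Zhang, \emph{Lagrangian families of Bridgeland moduli spaces from Gushel--Mukai fourfolds}, arXiv:2404.11598.
\bibitem{fmos} L.~Flapan, E.~Macr\`i, K.~O'Grady, G.~Sacc\`a, \emph{The geometry of antisymplectic involutions, I}, Math. Z. 300 (2022).
\bibitem{kaledin} D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).
\bibitem{kebekus} S.~Kebekus, \emph{Pull-back morphisms for reflexive differential forms}, Adv. Math. 245 (2013).
\bibitem{lsv} R.~Laza, G.~Sacc\`a, C.~Voisin, \emph{A hyper-K\"ahler compactification of the intermediate Jacobian fibration associated with a cubic $4$-fold}, Acta Math. 218 (2017).
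\bibitem{lmp} C.~Lehn, G.~Mongardi, G.~Pacienza, \emph{Deformations of rational curves on primitive symplectic varieties and applications}, Algebr. Geom. 10 (2023).
\bibitem{lin} H.-Y.~Lin, \emph{Lagrangian constant cycle subvarieties in Lagrangian fibrations}, arXiv:1510.01437.
\bibitem{llx} Y.~Liu, Z.~Liu, C.~Xu, \emph{Irreducible symplectic varieties with a large second Betti number}, J. Reine Angew. Math. (2025).
\bibitem{markman} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer, 2011.
\bibitem{mo} G.~Mongardi, C.~Onorati, \emph{Birational geometry of irreducible holomorphic symplectic tenfolds of O'Grady type}, Math. Z. 300 (2022).
\bibitem{mumford} D.~Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, Lecture Notes in Math. 997, Springer, 1983.
\bibitem{ogten} K.~O'Grady, \emph{Desingularized moduli spaces of sheaves on a $K3$}, J. Reine Angew. Math. 512 (1999).
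\bibitem{ogplanes} K.~O'Grady, \emph{Pairwise incident planes and Hyperk\"ahler four-folds}, arXiv preprint, April 2012.
\bibitem{onorati} C.~Onorati, \emph{On the monodromy group of desingularised moduli spaces of sheaves on $K3$ surfaces}, J. Algebraic Geom. 31 (2022).
\bibitem{ran} Z.~Ran, \emph{Hodge theory and deformations of maps}, Compos. Math. 97 (1995).
\bibitem{rapagnetta} A.~Rapagnetta, \emph{On the Beauville form of the known irreducible symplectic varieties}, Math. Ann. 340 (2008).
\bibitem{raynaud} M.~Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. 119, Springer, 1970.
\bibitem{sacca} G.~Sacc\`a, \emph{Birational geometry of the intermediate Jacobian fibration of a cubic fourfold}, Geom. Topol. 27 (2023).
\bibitem{schwald} M.~Schwald, \emph{Fujiki relations and fibrations of irreducible symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).
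\bibitem{syz} J.~Shen, Q.~Yin, X.~Zhao, \emph{Derived categories of $K3$ surfaces, O'Grady's filtration, and zero-cycles on holomorphic symplectic varieties}, Compos. Math. 156 (2020).
\bibitem{voistab} C.~Voisin, \emph{Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}, in: Complex projective geometry, Cambridge Univ. Press, 1992.
\bibitem{voicoiso} C.~Voisin, \emph{Remarks and questions on coisotropic subvarieties and $0$-cycles of hyper-K\"ahler varieties}, in: $K3$ surfaces and their moduli, Birkh\"auser, 2016.
\bibitem{voilef} C.~Voisin, \emph{On the Lefschetz standard conjecture for Lagrangian covered hyper-K\"ahler varieties}, Adv. Math. 396 (2022).
\end{thebibliography}
\end{document}
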